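# A short proof of the resolvent expansion for honeycomb edge operators, with the optimal remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drouot proved that, near a Dirac energy, the resolvent of a honeycomb Schrödinger operator with a weak, slowly varying domain wall equals an explicit Dirac term of size $\delta^{-1}$, up to a remainder $O(\delta^{-1/3})$. We give a short proof based on one inequality on the unit cell, which involves neither $\delta$ nor the domain wall. The proof gives the remainder $O(1)$, which is optimal.

## 1. Introduction

### 1.1 Setting

We use the setting of [D]. Let $\Lambda\subset\mathbb R^2$ be the equilateral lattice with cells of area $1$, and let $R$ be the rotation of order three. Put $\omega=e^{2\pi i/3}$ and $D=-i\nabla$. The potentials $V$ and $W$ are smooth, real and $\Lambda$-periodic. The potential $V$ is even and $R$-invariant, and $W$ is odd.

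Let $(v,v')$ be a basis of $\Lambda$, where $\mathbb Rv$ is the edge. Let $(k,k')$ be the dual basis, and put $\ell=k-(k\cdot k')k'/|k'|^2$, so that $\ell\cdot v=1$. We write
$$x=sv+yv',\qquad y=k'\cdot x,\qquad dx=ds\,dy .$$

We use two families of Hilbert spaces.

- $L^2_\xi$ consists of the functions with $u(x+w)=e^{i\xi\cdot w}u(x)$ for all $w\in\Lambda$, with the $L^2$ norm of a cell.
- $L^2[\zeta]$ consists of the functions with $u(x+v)=e^{i\zeta}u(x)$, with the $L^2$ norm of the cylinder $\mathbb R^2/\mathbb Zv$.

The corresponding Sobolev spaces are $H^m_\xi$ and $H^m[\zeta]$. Inner products are antilinear in the first argument. Unlabelled norms are $L^2$ norms or the associated operator norms.

Let $\lambda_1(\xi)\le\lambda_2(\xi)\le\cdots$ be the eigenvalues of $-\Delta+V$ on $L^2_\xi$. We make two assumptions.

**(H1) Dirac point.** The eigenspace of $-\Delta+V$ on $L^2_{\xi_\star}$ at energy $E_\star$ has an orthonormal basis $\phi_1,\phi_2$ with $\phi_j(Rx)=\omega^j\phi_j(x)$ and $\phi_2(x)=\overline{\phi_1(-x)}$. For some $j_\star$ and some $\nu_F>0$,
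$$\begin{aligned}\lambda_{j_\star}(\xi)&=E_\star-\nu_F|\xi-\xi_\star|+O(|\xi-\xi_\star|^2),\\ \lambda_{j_\star+1}(\xi)&=E_\star+\nu_F|\xi-\xi_\star|+O(|\xi-\xi_\star|^2).\end{aligned}$$

**(H2) No-fold condition.** If $\lambda_j(\xi_\star+\tau k')=E_\star$ for some $j$, then $\tau\in2\pi\mathbb Z$.

Let $\kappa:\mathbb R\to\mathbb R$ be bounded and Lipschitz, and put $\zeta_\star=\xi_\star\cdot v$. The *edge operator* is
$$\mathscr P_\delta[\zeta]=-\Delta+V+\delta\,\kappa(\delta y)\,W\quad\text{on }L^2[\zeta],\qquad \zeta=\zeta_\star+\delta\mu,\quad\mu\in\mathbb R .$$
It is self-adjoint with domain $H^2[\zeta]$.

Define the isometry $\Phi:\mathbb C^2\to L^2_{\xi_\star}$ by $\Phi c=c_1\phi_1+c_2\phi_2$. For a periodic differential operator $B$ and $\eta\in\mathbb R^2$, define the $2\times2$ matrices
$$[B]=\Phi^*B\Phi,\qquad \sigma(\eta)=[2\eta\cdot D].$$
The *effective Dirac operator* on $L^2(\mathbb R,\mathbb C^2)$ is
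$$\mathcal D(\mu)=\sigma(k')D_t+\mu\,\sigma(\ell)+\kappa(t)[W].$$
Lemma 3 below shows that it is self-adjoint with domain $H^1$ and that it is the operator of [D].

Finally, define $J:L^2(\mathbb R,\mathbb C^2)\to L^2[\zeta]$ by
$$(Jf)(x)=\delta^{1/2}e^{i\delta\mu\,\ell\cdot x}\big(f_1(\delta y)\phi_1(x)+f_2(\delta y)\phi_2(x)\big).$$

### 1.2 The result

**Theorem.** *Assume (H1) and (H2). For every $M>0$ there is $C_0\ge1$ with the following property. Let $\delta>0$, $|\mu|\le M$, and $z\in\mathbb C$ with $|z|\le M$. Suppose that*
$$d:=\min\{1,\ \operatorname{dist}(z,\operatorname{spec}\mathcal D(\mu))\}\ \ge\ C_0\delta .$$
*Then $\mathscr P_\delta[\zeta_\star+\delta\mu]-E_\star-\delta z$ is invertible, and*
$$\Big\|\big(\mathscr P_\delta[\zeta_\star+\delta\mu]-E_\star-\delta z\big)^{-1}-\frac1\delta\,J\big(\mathcal D(\mu)-z\big)^{-1}J^*\Big\|\le \frac{C_0}{d^2}.\tag{1}$$

In the notation of [D], where $\Pi f(y)=\int_0^1f(sv+yv')\,ds$ and $\mathcal U_\delta f(y)=f(\delta y)$, the second operator in (1) is
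$$\frac1\delta\begin{bmatrix}\phi_1\\ \phi_2\end{bmatrix}^{\!\top}e^{i\delta\mu\,\ell\cdot x}\,\Pi^*\mathcal U_\delta\,(\mathcal D(\mu)-z)^{-1}\,\mathcal U_\delta^{-1}\Pi\,e^{-i\delta\mu\,\ell\cdot x}\,\overline{\begin{bmatrix}\phi_1\\ \phi_2\end{bmatrix}} .$$

The main theorem of [D] is its Theorem 2, whose case $\mu=0$ is its Theorem 1. It bounds the left side of (1) by $O(\delta^{-1/3})$ for small $\delta$ when
$$|\mu|<\mu_\sharp,\qquad |z|<\big(\vartheta_\star^2+\mu^2\nu_F^2|\ell|^2\big)^{1/2}-\epsilon,\qquad \operatorname{dist}(z,\operatorname{spec}\mathcal D(\mu))\ge\epsilon .$$
Here $\mu_\sharp,\epsilon>0$ are fixed and $\vartheta_\star=\langle\phi_1,W\phi_1\rangle$. It also assumes that $\vartheta_\star\neq0$ and that $\kappa$ is smooth and equals $\pm1$ near $\pm\infty$. In this range $\mu$ and $z$ are bounded and $d\ge\min(1,\epsilon)$, so (1) contains that theorem in full.

(In the arXiv statement of [D, Theorem 2] the signs in the two exponentials are interchanged. The signs above are those for which the operator acts on $L^2[\zeta]$. They agree with [D, Theorem 3].)

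### 1.3 Previous work and what is new

Fefferman, Lee-Thorp and Weinstein [FLW] introduced the model and constructed edge states by a Lyapunov–Schmidt reduction.

Drouot [D] proved the resolvent expansion by extending the one-dimensional method of [DFW]. His proof expands the Bloch resolvents of the two bulk operators by Schur complements, with a cut at distance $\delta^{1/3}$ from $\xi_\star$. It integrates these expansions and glues them into a parametrix. It then inverts the parametrix error by homogenization and a cyclicity argument, and removes a spurious pole by complex analysis.

The simplest earlier proof that I know is due to Drouot and Weinstein [DW], and it covers all rational edges. It splits the edge operator into components near to and far from the Dirac point, inverts the far block, and analyses the Schur complement. Amenoagbadji and Weinstein [AW] recently obtained an expansion for irrational edges, with relative error $O(\delta^{1/4})$. We do not treat irrational edges.

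The new contributions are these.

1. **The proof** (Sections 2 and 3). We take an arbitrary $u$, assign it an envelope, and check that the envelope satisfies the Dirac equation up to an error that can be absorbed. There is no parametrix, Schur complement, bulk resolvent or $\delta$-dependent cutoff, and no spectral analysis of $\mathcal D(\mu)$. We use only elliptic regularity, the spectral theorem, and two textbook facts of Floquet theory [RS, §XIII.16]: the band functions are continuous, and the transform (5) is unitary.
2. **The remainder** is $O(1)$ in place of $O(\delta^{-1/3})$. This is optimal (Proposition 4).
3. **The range** is larger. The energy may come within $C_0\delta^2$ of $E_\star+\delta\operatorname{spec}\mathcal D(\mu)$, including the edges of the gap. Neither $\vartheta_\star\ne0$ nor limits of $\kappa$ at infinity are needed.

Several ingredients have precedents. Band-limited envelopes appear in [FLW]. The Fourier cutoff to a full Brillouin zone is the smoothing operator of Birman and Suslina [BS]. Deriving operator estimates from a gap inequality in the quasimomentum is in the spirit of Cooper, Kamotski and Smyshlyaev [CKS]. The symmetry identities in Lemma 3 come from [FW, FLW] and are reproved here.

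## 2. The unperturbed operator

Put $H=-\Delta+V-E_\star$, acting on $L^2[\zeta_\star]$. For $|\tau|\le\pi$ put
$$H_\tau=(D+\tau k')^2+V-E_\star=H_0+\tau\big(2k'\cdot D+\tau|k'|^2\big),\quad\text{acting on }L^2_{\xi_\star}.$$
Integration by parts gives, uniformly in $\tau$,
$$\|u\|_{H^1}\le C(\|Hu\|+\|u\|),\qquad \|\psi\|_{H^1}\le C(\|H_\tau\psi\|+\|\psi\|).\tag{2}$$

### 2.1 The cell inequality

**Lemma 1.** *For $|\tau|\le\pi$ and $\psi\in H^2_{\xi_\star}$,*
$$|\tau|\,\|\psi\|+\|\psi-\Phi\Phi^*\psi\|\le C\|H_\tau\psi\|.\tag{3}$$

*Proof.* The eigenvalues of $H_\tau$ are $\lambda_j(\xi_\star+\tau k')-E_\star$. Let $\gamma(\tau)$ be the smallest of their absolute values. The function $\gamma$ is continuous. By (H2) it is positive for $0<|\tau|\le\pi$. By (H1) and the ordering of the bands, it equals $\nu_F|k'||\tau|+O(\tau^2)$ near $0$. Hence $\gamma(\tau)\ge c|\tau|$ with $c>0$, which bounds the first term in (3).

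The operator $H_0$ has discrete spectrum, and $\Phi\Phi^*$ is the orthogonal projection onto its kernel. Therefore
$$\|\psi-\Phi\Phi^*\psi\|\le C\|H_0\psi\|\le C\|H_\tau\psi\|+C|\tau|\,\|\psi\|_{H^1}.$$
By (2) and the bound on the first term, this is at most $C\|H_\tau\psi\|$. ∎

Let $B$ be a differential operator of order at most one with smooth $\Lambda$-periodic coefficients, and let $b$ be a bounded periodic function. Then
$$\big|\Phi^*(B+\tau b)\psi-[B]\Phi^*\psi\big|\le C\|H_\tau\psi\|.\tag{4}$$
Indeed, the $j$-th component of the vector on the left is $\langle B^*\phi_j,\psi-\Phi\Phi^*\psi\rangle+\tau\langle\phi_j,b\psi\rangle$, and (3) bounds both terms.

### 2.2 The envelope of an arbitrary function

The Floquet transform and its inverse are
$$\begin{aligned}u_\tau(x)&=\frac1{\sqrt{2\pi}}\sum_{n\in\mathbb Z}e^{-i\tau(y+n)}e^{-in\,\xi_\star\cdot v'}u(x+nv'),\\ u(x)&=\frac1{\sqrt{2\pi}}\int_{-\pi}^{\pi}e^{i\tau y}u_\tau(x)\,d\tau .\end{aligned}\tag{5}$$
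This transform is unitary from $L^2[\zeta_\star]$ onto $L^2((-\pi,\pi);L^2_{\xi_\star})$. Differentiating gives $(Hu)_\tau=H_\tau u_\tau$. Likewise, for $B$ as above, $(Bu)_\tau=(B+\tau b)u_\tau$ with a smooth periodic function $b$.

The $\phi_j$ are smooth and bounded, so we can define a bounded operator $T:L^2(\mathbb R,\mathbb C^2)\to L^2[\zeta_\star]$ by
$$(Tf)(x)=f_1(y)\phi_1(x)+f_2(y)\phi_2(x).$$
Its adjoint is $(T^*u)_j(y)=\int_0^1(\overline{\phi_j}u)(sv+yv')\,ds$. Let $\hat f$ denote the unitary Fourier transform on $\mathbb R$. For almost every $|\tau|\le\pi$,
$$\widehat{T^*u}(\tau)=\Phi^*u_\tau,\qquad\text{and}\qquad (Tf)_\tau=\Phi\hat f(\tau)\ \text{ if }\operatorname{supp}\hat f\subset[-\pi,\pi].\tag{6}$$
For the first identity, insert the sum (5) into $\langle\phi_j,u_\tau\rangle$ and unfold it to get $(2\pi)^{-1/2}\int_{\mathbb R^2/\mathbb Zv}e^{-i\tau y}\overline{\phi_j}u\,dx$. For the second, compare Fourier inversion for $f$ with the second line of (5).

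**Notation.** In Lemma 2 and Section 3, $O(r)$ denotes a function of $L^2$ norm at most $Cr$. The symbol $D_yO(r)$ denotes a function $D_yg$ with $g\in H^1(\mathbb R,\mathbb C^2)$ and $\|g\|_{L^2}\le Cr$.

**Lemma 2.** *For $u\in H^2[\zeta_\star]$, define its envelope $a\in H^1(\mathbb R,\mathbb C^2)$ by $\hat a=\mathbf 1_{[-\pi,\pi]}\widehat{T^*u}$. Then, for each $B$ as above,*
$$u=Ta+O(\|Hu\|),\tag{7}$$
$$T^*Hu=\sigma(k')D_ya+D_yO(\|Hu\|),\tag{8}$$
$$T^*Bu=[B]a+O(\|Hu\|)+D_yO(\|Bu\|).\tag{9}$$

*Proof.* First let $|\tau|\le\pi$. By (6), $\hat a(\tau)=\Phi^*u_\tau$ and $(u-Ta)_\tau=u_\tau-\Phi\Phi^*u_\tau$. Now (7) follows from (3), since $\int_{-\pi}^\pi\|H_\tau u_\tau\|^2d\tau=\|Hu\|^2$.

Because $\Phi^*H_0=0$, we have $\widehat{T^*Hu}(\tau)=\tau\,\Phi^*(2k'\cdot D+\tau|k'|^2)u_\tau$. We also have $\widehat{T^*Bu}(\tau)=\Phi^*(B+\tau b)u_\tau$. So (4) gives
$$\big|\widehat{T^*Hu}(\tau)-\tau\sigma(k')\hat a(\tau)\big|\le C|\tau|\,\|H_\tau u_\tau\|,\qquad \big|\widehat{T^*Bu}(\tau)-[B]\hat a(\tau)\big|\le C\|H_\tau u_\tau\| .$$
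By Plancherel, the frequencies $|\tau|\le\pi$ contribute an error $D_yO(\|Hu\|)$ to (8) and an error $O(\|Hu\|)$ to (9).

For $|\tau|>\pi$ we have $\hat a(\tau)=0$. The part of any $f\in L^2$ with these frequencies is $D_yO(\|f\|)$, as one sees by dividing $\hat f$ by $\tau$. Apply this to $f=T^*Hu$ and $f=T^*Bu$. ∎

### 2.3 The Dirac matrices

Identify $\mathbb R^2$ with $\mathbb C$, oriented so that $R$ is multiplication by $\omega$.

**Lemma 3.** *The Hermitian matrix $\sigma(k')$ is invertible. Hence $\mathcal D(\mu)$ is self-adjoint with domain $H^1$. Moreover, for some $\nu_\star\in\mathbb C$,*
$$\sigma(\eta)=\begin{bmatrix}0&\nu_\star\eta\\ \overline{\nu_\star\eta}&0\end{bmatrix},\qquad [W]=\begin{bmatrix}\vartheta_\star&0\\0&-\vartheta_\star\end{bmatrix}.$$

Only the invertibility is used to prove (1). The formulas identify $\mathcal D(\mu)$ with the operator of [D], where $\nu_\star\eta$ is likewise defined as $2\langle\phi_1,\eta\cdot D\phi_2\rangle$.

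*Proof.* Suppose $\sigma(k')c=0$ with $c\ne0$. Then $2k'\cdot D\,\Phi c$ is orthogonal to $\ker H_0$, so it equals $-H_0\chi$ for some $\chi\in H^2_{\xi_\star}$. It follows that $\|H_\tau(\Phi c+\tau\chi)\|\le C\tau^2$, which contradicts (3) as $\tau\to0$.

The change of variables $x\mapsto Rx$ gives $\sigma_{jm}(\omega\eta)=\omega^{m-j}\sigma_{jm}(\eta)$. Since $\sigma$ is real-linear in $\eta$, its diagonal entries vanish and $\sigma_{12}$ is complex-linear.

Finally, $\overline{\phi_1}\phi_2$ is even, $|\phi_2(x)|^2=|\phi_1(-x)|^2$, and $W$ is odd. This gives the formula for $[W]$. ∎

## 3. Proof of the theorem

Constants may depend on $M$ and the fixed data, but not on $\delta,\mu,z$ or $u$. The hypothesis forces $\delta\le1/C_0$, so we may assume that $\delta$ is small.

**Step 1: change of gauge and scale.** Write $\kappa_\delta=\kappa(\delta y)$. Multiplication by $e^{i\delta\mu\ell\cdot x}$ is unitary from $L^2[\zeta_\star]$ to $L^2[\zeta]$. It conjugates $\mathscr P_\delta[\zeta]-E_\star-\delta z$ to
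$$L=H+\delta\big(2\mu\,\ell\cdot D+\kappa_\delta W-z\big)+\delta^2\mu^2|\ell|^2 .$$
On the line, put
$$K=\delta\,\mathcal U_\delta(\mathcal D(\mu)-z)\,\mathcal U_\delta^{-1}=\sigma(k')D_y+\delta\big(\mu\sigma(\ell)+\kappa_\delta[W]-z\big).$$
The operator $\delta^{1/2}\mathcal U_\delta$ is unitary, and $J=e^{i\delta\mu\ell\cdot x}\,T\,\delta^{1/2}\mathcal U_\delta$. So (1) is equivalent to
$$\|L^{-1}-TK^{-1}T^*\|\le C_0d^{-2}.$$

We need two bounds on $K^{-1}$:
$$\|K^{-1}\|\le\frac1{\delta d},\qquad \|K^{-1}D_yg\|\le\frac Cd\|g\|\quad\text{for }g\in H^1.\tag{10}$$
The first is the spectral theorem. The second follows from the first, because $D_yg=K\sigma(k')^{-1}g+O(\delta\|g\|)$.

**Step 2: the equation for the envelope.** Let $u\in H^2[\zeta_\star]$ have envelope $a$, and put
$$N=\|Hu\|+\delta\|u\|_{H^1}.$$
Apply (8), and apply (9) with $B=2\ell\cdot D$, $B=W$ and $B=1$. To handle the factor $\kappa_\delta$, use
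$$T^*\kappa_\delta=\kappa_\delta T^*,\qquad \kappa_\delta D_yg=D_y(\kappa_\delta g)+O(\delta\|g\|).$$
The remaining term $\delta^2\mu^2|\ell|^2T^*u$ is $O(\delta N)$. Adding the terms gives
$$T^*Lu=Ka+O(\delta N)+D_yO(N).$$
By (10), $K^{-1}T^*Lu=a+O(N/d)$. Applying $T$ and using (7), we obtain
$$\|u-TK^{-1}T^*Lu\|\le CN/d.\tag{11}$$

**Step 3: absorption.** By the formula for $L$ and by (2),
$$N\le\|Lu\|+C\delta\|u\|_{H^1}\le\|Lu\|+C\delta N+C\delta\|u\| .$$
For small $\delta$ this gives $N\le C(\|Lu\|+\delta\|u\|)$. So (11) becomes
$$\|u-TK^{-1}T^*Lu\|\le\frac{C_1}d\big(\|Lu\|+\delta\|u\|\big).\tag{12}$$
Take $C_0\ge2C_1$, so that $C_1\delta/d\le\frac12$. Then (12) and the first bound in (10) give
$$\delta\|u\|\le \frac Cd\|Lu\|.\tag{13}$$
Thus $L$ is bounded below. Since $L$ is a self-adjoint operator minus a scalar, it is invertible. Substituting (13) into (12), with $u=L^{-1}w$, gives
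$$\|L^{-1}w-TK^{-1}T^*w\|\le Cd^{-2}\|w\|\qquad\text{for all }w\in L^2[\zeta_\star].$$
Enlarging $C_0$ if necessary, this is (1). ∎

## 4. Complements

### 4.1 The remainder is optimal

**Proposition 4.** *Under the hypotheses of the theorem, the left side of (1) is at least a constant $c>0$ independent of $\delta,\mu,z$.*

*Proof.* We first find a fixed nonzero $u\in H^2[\zeta_\star]$ with $T^*u=0$. For $u=\sum_{m=1}^3h_m(y)e^{i(\zeta_\star+2\pi m)s}$ we have $T^*u=A(y)h(y)$, where $A$ is a smooth $2\times3$ matrix function. On an open interval where its rank is maximal, $\ker A(y)$ is nonzero and depends smoothly on $y$. Take for $h$ a nonzero smooth section of this kernel with compact support in the interval.

Since $T^*u=0$,
$$\langle u,(L^{-1}-TK^{-1}T^*)Lu\rangle=\|u\|^2 .$$
Hence $\|L^{-1}-TK^{-1}T^*\|\ge\|u\|/\|Lu\|$, and $\|Lu\|\le C\|u\|_{H^2}$ uniformly in the parameters. ∎

### 4.2 All edge states come from the Dirac operator

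**Corollary 5.** *Fix $M,\epsilon>0$. The following hold for small $\delta$, uniformly in $|\mu|\le M$.*

1. *The spectrum of $\mathscr P_\delta[\zeta]$ in $E_\star+\delta[-M,M]$ lies within $C_0\delta^2$ of $E_\star+\delta\operatorname{spec}\mathcal D(\mu)$.*
2. *Let $I\subset[-M,M]$ be an interval whose endpoints are at distance at least $\epsilon$ from $\operatorname{spec}\mathcal D(\mu)$. Then the spectral projections $P=\mathbf 1_{E_\star+\delta I}(\mathscr P_\delta[\zeta])$ and $p=\mathbf 1_I(\mathcal D(\mu))$ have the same rank, and $\|P-JpJ^*\|\le C\delta$.*

*Proof.* Part 1 restates the invertibility in the theorem. For part 2, integrate the expansion (1) against $\delta\,dz$ over the circle with diameter $I$. This gives $\|P-JpJ^*\|\le C\delta$.

If $f\in\operatorname{ran}p$, then $\|\mathcal D(\mu)f\|\le M\|f\|$, so $\|f'\|\le C\|f\|$. The part of $\delta^{1/2}\mathcal U_\delta f$ with frequencies $|\tau|>\pi$ therefore has norm at most $C\delta\|f\|$. By (6), $T$ is isometric on the remaining part. Hence $\|Jf\|=(1+O(\delta))\|f\|$ on $\operatorname{ran}p$.

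By polar decomposition, $JpJ^*$ is then within $C\delta$ of an orthogonal projection with the same rank as $p$. Two orthogonal projections at distance less than $1$ have equal rank. ∎

This is the eigenvalue count that [D] combines with the quasimodes of [FLW] to expand edge states to all orders. That further step is unchanged, and we do not repeat it.

### 4.3 Two variants with the same proof

**Magnetic perturbations.** Let $\mathbb W$ be a symmetric first-order operator with smooth periodic coefficients. Replace $\kappa_\delta W$ by $\frac12(\kappa_\delta\mathbb W+\mathbb W\kappa_\delta)$, and $[W]$ by $[\mathbb W]$. Then $L$ has the form in Step 1 with $\kappa_\delta\mathbb W$ in place of $\kappa_\delta W$, up to a multiplication operator of norm $O(\delta^2)$. That operator contributes $O(\delta N)$ in Step 2, and (9) applies to $B=\mathbb W$. So (1) holds.

**Armchair edges**, first treated in [DW]. Suppose that on the line $\xi_\star+\mathbb Rk'$ the energy $E_\star$ occurs, modulo $2\pi k'$, exactly at two Dirac points $\xi^A=\xi_\star$ and $\xi^B=\xi_\star\pm\frac{2\pi}3k'$. Use the lattice $\mathbb Zv+3\mathbb Zv'$, the averaged inner product on its cell, and the interval $|\tau|\le\pi/3$.

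The new cell space is $\bigoplus_{m=-1}^1L^2_{\xi_\star+2\pi mk'/3}$. So again $\gamma(\tau)\ge c|\tau|$, and $\ker H_0$ has the orthonormal basis $\phi^A_1,\phi^A_2,\phi^B_1,\phi^B_2$. The proof of (1) never uses the dimension of this kernel, so it applies with $\mathbb C^4$ in place of $\mathbb C^2$.

Every $\Lambda$-periodic operator $B$ preserves the three summands, so $[B]$ is block diagonal. Hence (1) holds with $J=(J^A,J^B)$ and $\mathcal D(\mu)=\mathcal D^A(\mu)\oplus\mathcal D^B(\mu)$.
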